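\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defis}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A building is coarse median if and only if its affine residues are}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} We determine which buildings have a coarse median, for every Coxeter type of finite rank and with no assumption of thickness or local finiteness. The only obstruction is an affine residue with a thick irreducible affine factor of dimension at least $2$. In its absence, the building is quasi-isometric to a finite-dimensional CAT(0) cube complex. We also determine when the gallery distance is cubical up to an additive error, and which lattices of buildings are coarse median.
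\end{minipage}
\end{center}

\section*{Introduction}

In a CAT(0) cube complex, whose vertex set we always endow with the combinatorial distance, any three vertices are joined by geodesics passing through a unique common vertex, their median. Median algebras axiomatize this operation, and Bowditch~\cite{Bow13} gave a large-scale version of it, which also covers hyperbolic spaces and mapping class groups.

\begin{defis}[Bowditch]
A \emph{coarse median} on a metric space $X$ is a coarsely Lipschitz map $\mu:X^3\to X$ for which there is a function $h:\N\to[0,+\infty)$ with the following property. Every set of at most $p$ points lies within distance $h(p)$ of the image of a map from a finite median algebra to $X$ which preserves medians up to an error $h(p)$.
\end{defis}

A geodesic space quasi-isometric to a CAT(0) cube complex has a coarse median. Haettel~\cite{Hae16} proved that a symmetric space of non-compact type, or a thick affine building, has a coarse median exactly when its spherical type is $A_1^r$. Munro and Petyt~\cite{MP} recovered this from a general obstruction, which applies to branching flats of top dimension. In the other direction, Cashen, Chu and Tao~\cite{CCT} recently showed that all finitely generated Coxeter groups, that is, all thin buildings, are hierarchically hyperbolic spaces and are quasi-isometric to finite-dimensional CAT(0) cube complexes. In this article we settle the question for all buildings.

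Let $\Delta$ be a building of type $(W,S)$, with $S$ finite. We view $\Delta$ as its set of chambers, with the gallery distance $d$. A subset $J\subset S$, or a residue of type $J$, is called \emph{Euclidean} if $W_J$ is irreducible affine and $|J|\geq3$. The geometric realization of a Euclidean residue $R$ is a Euclidean building $|R|$, which may split as a product when $R$ is not thick. We say that $\Delta$ has a \emph{higher rank factor} if some $|R|$ has a direct factor which is a thick building of irreducible affine type and of dimension at least $2$.

\begin{mainthm}\label{thm:main}
For any building $\Delta$ of type $(W,S)$, with $S$ finite, the following are equivalent.
\begin{enumerate}
\item $\Delta$ has a coarse median.
\item $\Delta$ is quasi-isometric to a finite-dimensional CAT(0) cube complex.
\item Every Euclidean residue of $\Delta$ has a coarse median.
\item $\Delta$ has no higher rank factor.
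\end{enumerate}
\end{mainthm}

The coarse median in (1) is not assumed to be equivariant or of finite rank. Condition (4) always holds if $\Delta$ is thin, and if $\Delta$ is thick it says that $S$ has no Euclidean subset. In between, it cannot be read on the Coxeter diagram. For instance, the Euclidean cone over the incidence graph of a projective plane can be subdivided into a building of type $\tilde A_2$. This building branches in three directions, and yet it satisfies (4).

\medskip

The diagram governs a finer property. A \emph{rough isometry} is a quasi-isometry with multiplicative constant $1$.

\begin{mainthm}\label{thm:rough}
A building of type $(W,S)$ is roughly isometric to a CAT(0) cube complex if and only if $S$ has no Euclidean subset. In this case the cube complex can be chosen finite-dimensional, and the resulting coarse median is coarsely equivariant under all isometries of the building.
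\end{mainthm}

For thin buildings, this is the cocompactness criterion of Caprace and M\"uhlherr~\cite{CM,Cap} for the Niblo--Reeves cube complex~\cite{NR}. In general the rough isometry is not equivariant.

We can also add a symmetric space, as in~\cite{Hae16}, and treat lattices.

\begin{maincor}\label{cor:products}
Let $N$ be a symmetric space of non-compact type and let $\Delta$ be a building. Then $N\times\Delta$ has a coarse median if and only if $N$ is a product of rank one spaces and $\Delta$ has no higher rank factor. In this case it is quasi-isometric to a finite-dimensional CAT(0) cube complex.
\end{maincor}

\begin{maincor}\label{cor:lattices}
Let $\Delta$ be a locally finite building, let $G$ be a closed cocompact group of automorphisms of $\Delta$, and let $\Gamma$ be a finitely generated lattice in $G$. Then $\Gamma$ is coarse median if and only if it is uniform and $\Delta$ has no higher rank factor.
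\end{maincor}

The cube complexes come from a distance formula which holds in every building, and whose error is only additive. Here $\pi_R$ is the projection onto $R$.

\begin{mainthm}\label{thm:formula}
Let $\Delta$ be any building of type $(W,S)$. There are a family $\mathcal C$ of subsets of $\Delta$ and, for one residue $R$ in each parallelism class of Euclidean residues, a pseudo-metric $d_R(x,y)=d(\pi_Rx,\pi_Ry)+O(1)$, such that
$$d(x,y)=\#\{C\in\mathcal C \mid C\text{ contains exactly one of }x,y\}+\sum_R d_R(x,y)+O(1).$$
The implied constants depend only on $(W,S)$.
\end{mainthm}

The sets in $\mathcal C$ are connected components of preimages of half-spaces under a retraction onto an apartment. The idea of taking components of such preimages comes from the work of Dymara and Schick on asymptotic dimension~\cite{DS}. Treating Euclidean residues as indecomposable pieces is also the approach of~\cite{CCT} for Coxeter groups, although we do not use their results.

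For the obstruction we follow the plan of~\cite{Hae16}, also used in~\cite{MP}: blow up a flat until its median is linear, then project the branching half-flats onto it. The difference is that our flats need not have top dimension in $\Delta$.

\medskip

\textbf{Organization of the paper:} Section~\ref{sec:median} collects facts about medians, and Section~\ref{sec:walls} studies the walls of Coxeter groups. Theorem~\ref{thm:formula} is proved in Section~\ref{sec:formula}. We build the cube complex in Section~\ref{sec:cube}, and establish the obstruction in Section~\ref{sec:obstruction}. The remaining statements are deduced in Section~\ref{sec:consequences}.

\section{Median algebras}\label{sec:median}

We refer to~\cite{Bow13,Bow16,CDH} for median algebras and median metric spaces. A \emph{wall} is a partition into two non-empty convex sets, called half-spaces. Two walls \emph{cross} if each half-space of one meets each half-space of the other. We write $I(a,b)$ for the interval between $a$ and $b$, and $\cW(a|b)$ for the set of walls separating them. We will use the following facts.

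\begin{itemize}
\item[(M1)] Disjoint convex sets are separated by a wall. The rank is the largest number of pairwise crossing walls \cite[Lemma~6.1, Proposition~6.2]{Bow13}.
\item[(M2)] A coarse median induces a Lipschitz median on every asymptotic cone \cite{Bow13}. On a geodesic space, a Lipschitz median of finite rank is the median of a biLipschitz equivalent median metric \cite[Section~6]{Bow18}.
\item[(M3)] A complete connected median metric space of finite rank is geodesic and locally convex. Each non-empty closed convex subset $E$ has a $1$-Lipschitz gate projection $g$. It preserves medians, and $g(x)\in I(x,y)$ for all $y\in E$ \cite{Bow16,CDH}.
\end{itemize}

The interval $I(a,b)$ is a distributive lattice for $x\wedge y=\mu(a,x,y)$ and $x\vee y=\mu(b,x,y)$. The map $x\mapsto\cW(a|x)$ turns these operations into intersection and union. We call $c_1,\dots,c_N\in I(a,b)$ \emph{independent at $a$} if the sets $\cW(a|c_j)$ are non-empty and pairwise disjoint. The join is then a bijection $\prod_jI(a,c_j)\to I(a,\bigvee_jc_j)$. In a median metric space, it is an isometry for the $\ell^1$ product metric.

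The next lemma is a variant of the fact that, in finite rank, subalgebras are generated in boundedly many steps \cite[Proposition~8.2.4]{BowBook}.

\begin{lem}\label{lem:dense}
Let $Z$ be a space with walls, in which at most $n$ walls cross pairwise, and let $M$ be the dual CAT(0) cube complex~\cite{CN}. Assume that the median in $M$ of any three points of $Z$ is within distance $C$ of $Z$. Then $Z$ is coarsely dense in $M$.
\end{lem}

\begin{proof}
Let $Z_0=Z$ and $Z_{k+1}=\mu(Z_k^3)$. As $\mu$ is $1$-Lipschitz in each variable, each $Z_k$ lies in a bounded neighbourhood of $Z$. We show that $Z_{2n}$ contains every vertex $v$.

Fix $o\in Z$, and let $\cH(v)$ be the finite set of half-spaces containing $v$ but not $o$. Incomparable elements of $\cH(v)$ cross, so it has at most $n$ minimal elements $h_1,\dots,h_k$. These meet pairwise in $Z$. By taking medians inductively, we find $w\in Z_n$ in all of them.

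Fix $j$ and $z\in Z\cap h_j$. Among the elements of $\cH(z)$ which do not contain $h_j$, at most $n$ are maximal. For each of these, choose a point of $Z\cap h_j$ outside it. Combining these points with $z$ by the operation $\mu(o,\cdot,\cdot)$ gives $g_j\in Z_n$ with $\cH(g_j)=\{h\mid h_j\subset h,\ o\notin h\}$. Hence $\cH(v)=\bigcup_j\cH(g_j)\subset\cH(w)$. So $v$ is the join of the $g_j$ in $I(o,w)$, and $v\in Z_{2n}$.
\end{proof}

\section{Walls and Euclidean residues}\label{sec:walls}

Until the end of Section~\ref{sec:cube}, a quantity is \emph{bounded}, or $O(1)$, if its absolute value is at most a constant depending only on $(W,S)$.

We use the basic theory of buildings~\cite{AB}. We write $\delta$ for the Weyl distance, and $[x,y]$ for the union of the minimal galleries from $x$ to $y$. This set is convex and lies in every apartment containing $x$ and $y$. The projection $\pi_R$ onto a residue is $1$-Lipschitz, and $\pi_Rx\in[x,y]$ for all $y\in R$. On an apartment $\Sigma$ meeting $R$, it agrees with $\pi_{R\cap\Sigma}$.

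If $J$ is Euclidean, every proper parabolic subgroup of $W_J$ is finite. Let $J^\perp$ be the set of elements of $S\setminus J$ which commute with $J$, and let $\hat J=J\cup J^\perp$. A residue $R$ of type $J$ lies in a unique residue $\hat R=R\times R^\perp$ of type $\hat J$. The $J$-residues contained in $\hat R$ are called \emph{parallel} to $R$. The map $\pi_R$ is the composition of $\pi_{\hat R}$ with the projection to the first factor.

In the thin building $W$, we identify walls with reflections. For a wall $t$, let $H_t$ be its half-space not containing $1$, and let $\alpha_t$ be its positive root in the standard geometric representation. The weak order is defined by $u\leq w$ if $u\in[1,w]$, and any two elements with an upper bound have a least one. A wall \emph{cuts} a set if it separates two of its chambers. If $t$ cuts a residue $A$, then $w$ and $\pi_Aw$ are on the same side of $t$. We recall four facts.

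\begin{itemize}
\item[(W1)] If $t$ and $u$ cross, then $|\langle\alpha_t,\alpha_u\rangle|<1$. If $s\in S$ and $\langle\alpha_t,\alpha_s\rangle\geq1$, then $H_t\subset H_s$ \cite{BH}.
\item[(W2)] A positive root has connected support, and its non-zero coefficients are at least $1$ \cite{Bri}. Only finitely many roots have coefficients below a given bound \cite{HLR}.
\item[(W3)] For each $k$, only finitely many $H_t$ are contained in at most $k$ of the $H_u$ \cite{BH,Fu}.
\item[(W4)] Families of pairwise crossing walls have bounded cardinality \cite{NR}.
\end{itemize}

The first lemma is close in spirit to Caprace's results on reflection triangles~\cite{Cap}.

\begin{lem}\label{lem:trichotomy}
Let $m\in W$, and let $H$ be a half-space not containing $m$. One of the following holds.
\begin{itemize}
\item[(a)] The distance $d(m,H)$ is bounded.
\item[(b)] The wall of $H$ cuts a Euclidean residue containing $m$.
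\item[(c)] For some neighbour $m'$ of $m$, the half-space containing $m'$ but not $m$ contains $H$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $m=1$. By (W1), it suffices to prove the following: if infinitely many positive roots $\beta_n$ have the same support $J$, and $f_s(n)=\langle\beta_n,\alpha_s\rangle<1$ for all $s\in S$, then $J$ is Euclidean.

Write $\beta_n=\lambda_n\sum_sx_s(n)\alpha_s$, with $\sum_sx_s(n)=1$. By (W2), $\lambda_n\to\infty$. We may assume that $\beta_n/\lambda_n$ converges to $\xi=\sum_s\xi_s\alpha_s$, and then $\langle\xi,\alpha_s\rangle\leq0$ for all $s$. We have
$$\sum_sx_s(n)f_s(n)=\langle\beta_n,\beta_n\rangle/\lambda_n>0.$$
As all $f_s(n)$ are less than $1$, the sequence $f_s(n)$ stays bounded when $\xi_s>0$. When $\xi_s=0$, we have $x_s(n)f_s(n)\leq x_s(n)\to0$. It follows that $\liminf\langle\beta_n,\xi\rangle\geq0$.

On the other hand, (W2) gives $\langle\beta_n,\xi\rangle\leq\sum_{s\in J}\langle\alpha_s,\xi\rangle$. Hence $\langle\alpha_s,\xi\rangle=0$ for all $s\in J$. Since $J$ is connected, it is affine by the Perron--Frobenius theorem. It is not of type $\tilde A_1$, since in that type every root has product $1$ with a simple root.
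\end{proof}

The next two lemmas play the role of a bounded geodesic image theorem.

\begin{lem}\label{lem:projection}
There is a constant $B$ such that, if $A\subset W$ is a Euclidean residue and $H$ is a half-space disjoint from $\hat A$, then $\pi_A(H)$ has diameter at most $B$.
\end{lem}

\begin{proof}
We may assume that $A=W_J$ and $H=H_t$. Let $V_J$ be the span of the $\alpha_s$, $s\in J$, and let $\xi\in V_J$ be the null vector with positive coefficients of sum $1$. The product $\langle\alpha_s,\xi\rangle$ is zero for $s\in\hat J$, and negative otherwise. The support of $\alpha_t$ is not contained in $\hat J$, so (W2) gives $\langle\alpha_t,\xi\rangle\leq-\varepsilon$, with $\varepsilon>0$ depending only on $(W,S)$.

The linear form $p=\langle\alpha_t,\cdot\rangle/\langle\alpha_t,\xi\rangle$ is a point of the Euclidean space $\{p\in V_J^*\mid p(\xi)=1\}$, on which $W_J$ acts as a cocompact reflection group. A wall $u$ which cuts both $A$ and $H$ crosses $t$. So $|p(\alpha_u)|<1/\varepsilon$ by (W1), and the hyperplane of $u$ passes at bounded distance from $p$. The number of such walls is bounded, and they are the only ones to cut $\pi_A(H)$.
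\end{proof}

\begin{lem}\label{lem:bgi}
Let $R$ be a Euclidean residue in a building of type $(W,S)$. If $d(\pi_Rx,\pi_Ry)>B$, then some minimal gallery passes through $x,\pi_{\hat R}x,\pi_{\hat R}y,y$ in this order.
\end{lem}

\begin{proof}
Let $J$ be the type of $R$, and let $a,h,b$ be the Weyl distances between these successive chambers. In $W$, the projections of $a^{-1}$ and $hb$ onto $W_{\hat J}$ are $1$ and $h$. So their projections onto $W_J$ are more than $B$ apart. By Lemma~\ref{lem:projection}, no wall separates both $a^{-1}$ and $hb$ from $W_{\hat J}$. Thus $\ell(ahb)=\ell(a)+\ell(h)+\ell(b)$, and a gallery of reduced type is minimal.
\end{proof}

We now distribute the walls among the Euclidean residues. Call a Euclidean residue $A\subset W$ \emph{based} if it contains $q_A=\pi_{\hat A}(1)$. Each parallelism class contains exactly one based residue.

Fix $L>2B$ so large that the following holds for every based $A$. If $t$ cuts $A$ and $d(q_A,A\cap H_t)>L$, then there is a next wall $t'$ of $A$ parallel to $t$ in the direction of $q_A$, and $d(q_A,A\cap H_{t'})>B$.

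\begin{defi}
A based residue $A$ \emph{owns} the wall $t$ if $t$ cuts $A$ and $d(q_A,A\cap H_t)>L$. A wall with no owner is \emph{free}.
\end{defi}

Note that $A$ owns all but boundedly many of the walls which cut it.

\begin{lem}\label{lem:owner}
Each wall has at most one owner. For each free wall $t$, there is $g_t\in W$ at bounded distance from $H_t$ such that $g_t\leq w$ whenever $d(w,H_t)\leq1$.
\end{lem}

\begin{proof}
Assume that $A$ owns $t$, and let $t'$ be as above. We claim that $H_{t'}\subset H_u$ whenever $H_t\subsetneq H_u$. If $u$ cuts $\hat A$, then it is a wall of $A$ parallel to $t$, because the other walls of $\hat A$ cross $t$. The claim is then clear. Otherwise $\hat A\subset H_u$. By Lemma~\ref{lem:projection}, $\pi_A(W\setminus H_u)$ lies within distance $B$ of $q_A$, so it avoids $H_{t'}$. This proves the claim.

Thus $t'$ depends only on $t$. If $A'$ also owns $t$, the stabilizers of $A$ and $A'$ both contain the infinite group $\langle t,t'\rangle$. Their intersection is an infinite parabolic subgroup, so they are equal, and $A$ and $A'$ are cut by the same walls. A wall separating a chamber of $A'$ from $\hat A$ would therefore separate all of $A'$ from $\hat A$, contradicting Lemma~\ref{lem:projection}. So $A'\subset\hat A$. Having the same walls as $A$, it is parallel to $A$, hence $A'=A$.

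Now let $t$ be free, and let $g_t$ be a maximal common lower bound of the $1$-neighbourhood of $H_t$. Apply Lemma~\ref{lem:trichotomy} to $g_t$ and $H_t$. In case (a) we are done. In case (c) we may assume that $d(g_t,H_t)>1$. The half-space given by (c) is then distinct from $H_t$, so it contains the $1$-neighbourhood of $H_t$. The neighbour of $g_t$ is thus a larger common lower bound, which is impossible.

In case (b), $t$ cuts a Euclidean residue $A'$ containing $g_t$. The based residue parallel to $A'$ does not own $t$, so some $z\in A'\cap H_t$ is within distance $L$ of $\pi_{A'}(1)$. As $\pi_{A'}(1)\leq g_t\leq z$, we get $d(g_t,z)\leq L$.
\end{proof}

\begin{lem}[compare~\cite{DS}]\label{lem:lower}
A ball of radius $r$ in $W$ has a common lower bound whose distance to the centre is bounded in terms of $r$.
\end{lem}

\begin{proof}
Assume that $u,v\leq w$. Then $w^{-1}u,w^{-1}v\leq w^{-1}$. If $z$ is the least upper bound of these two elements, then $wz\leq u,v$. Since $z$ depends only on the pair $(w^{-1}u,w^{-1}v)$, its length is bounded in terms of $d(w,u)$ and $d(w,v)$.

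Now follow a gallery $w_0,w_1,\dots$ which visits the whole ball, of length bounded in terms of $r$. Let $u$ be a lower bound of $w_0,\dots,w_k$. If $w_{k+1}>w_k$ we keep $u$. Otherwise we replace it by $wz$, with $w=w_k$ and $v=w_{k+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:formula}

Fix a chamber $o$ of $\Delta$. Let $\rho(x)=\delta(o,x)$, and write $x\leq y$ if $x\in[o,y]$. The map $\rho$ identifies each apartment containing $o$ with $W$. For $w\leq\rho(x)$, let $x|_w$ be the chamber of $[o,x]$ with image $w$. Components of sets of chambers are taken in the adjacency graph.

\begin{lem}\label{lem:lift}
If $g$ is a lower bound of the $1$-neighbourhood of $E\subset W$, then $x\mapsto x|_g$ is constant on each component of $\rho^{-1}(E)$.
\end{lem}

\begin{proof}
Let $x,y\in\rho^{-1}(E)$ be adjacent, and let $z$ be the projection of $o$ onto their panel. Then $z\leq x,y$ and $g\leq\rho(z)$, so $x|_g=z|_g=y|_g$.
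\end{proof}

We define two kinds of \emph{indices} $i$. Each has a coordinate map $\phi_i$ on $\Delta$, a height $h_i:\Delta\to\N$, a pseudo-metric $d_i$ and a chamber $q_i$.

\medskip

A \emph{free index} is a pair $i=(t,C)$, where $t$ is a free wall and $C$ is a component of $\rho^{-1}(H_t)$. Both $\phi_i$ and $h_i$ are the indicator function of $C$, and $d_i(x,y)=|h_i(x)-h_i(y)|$. We let $q_i=x|_{g_t}$ for $x\in C$. This does not depend on $x$, by Lemma~\ref{lem:lift}. The sets $C$ form the family $\mathcal C$ of Theorem~\ref{thm:formula}.

\medskip

A \emph{Euclidean index} is a Euclidean residue $R$ of $\Delta$ containing $q_R=\pi_{\hat R}(o)$. Then $A=\rho(R)$ is based, and $q_A=\rho(q_R)$. If $q_R\leq x$, then $q_R=x|_{q_A}$, so $R$ is determined by $A$ and $x$.

The walls owned by $A$ divide $A$ into cells of bounded diameter. A \emph{block} is a component of the preimage in $R$ of a cell. Blocks have bounded diameter, by Lemmas~\ref{lem:lower} and~\ref{lem:lift} applied to the building $R$ with base chamber $q_R$.

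Let $\phi_R(x)$ be the block containing $\pi_Rx$. Let $h_R(x)$ be the number of walls owned by $A$ which separate $q_A$ from $\rho(\pi_Rx)$. It is $1$-Lipschitz, it depends only on $\phi_R(x)$, and it equals $d(q_R,\pi_Rx)+O(1)$. It vanishes exactly when $\phi_R(x)=\phi_R(o)$. Set $d_R(x,y)=0$ if $\phi_R(x)=\phi_R(y)$, and otherwise
$$d_R(x,y)=\min\Big\{h_R(x)+h_R(y),\ \max_{x'\in\phi_R(x),\,y'\in\phi_R(y)}d(x',y')\Big\}.$$
The maximum satisfies the triangle inequality and is at least $|h_R(x)-h_R(y)|$. So $d_R$ is a pseudo-metric, and $d_R(x,y)=d(\pi_Rx,\pi_Ry)+O(1)$.

\medskip

For both kinds of indices, $d_i$ takes integer values and vanishes exactly when $\phi_i(x)=\phi_i(y)$. Moreover $d_i(o,x)=h_i(x)$ and $d_i(x,y)\geq|h_i(x)-h_i(y)|$.

\begin{lem}\label{lem:edges}
If $h_i(x)>0$, then $q_i\leq x$. Let $x$ and $y$ be adjacent chambers.
\begin{itemize}
\item If $\rho(x)=\rho(y)$, then $\phi_i(x)=\phi_i(y)$ for all $i$.
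\item If $x<y$, then $\phi_i(x)\neq\phi_i(y)$ for exactly one $i$, and $h_i(y)=h_i(x)+1$. Let $t$ be the wall between $\rho(x)$ and $\rho(y)$. If $t$ is free, then $i=(t,C)$ with $y\in C$. Otherwise $i=R$, where $\rho(R)$ owns $t$ and $q_R\leq x$.
\end{itemize}
\end{lem}

\begin{proof}
The statements about free indices are clear. Let $R$ be a Euclidean index and $A=\rho(R)$. If $d(q_R,\pi_Rx)>B$, and in particular if $h_R(x)>0$, Lemma~\ref{lem:bgi} gives $q_R\leq x$. Whenever $q_R\leq x$, an apartment containing $o$ and $x$ meets $R$, so
\begin{equation}\label{eq:commute}
\rho(\pi_Rz)=\pi_A(\rho z)\quad\text{for all }z\leq x.
\end{equation}

Assume that $x,y$ are adjacent and $\phi_R(x)\neq\phi_R(y)$. Then $\pi_Rx$ and $\pi_Ry$ are adjacent, and their images under $\rho$ are separated by a wall $u$ owned by $A$. Both are at distance at least $L$ from $q_R$, so $q_R\leq x,y$. By~\eqref{eq:commute}, $u$ separates $\rho(x)$ from $\rho(y)$. So $\rho(x)\neq\rho(y)$ and $u=t$. By Lemma~\ref{lem:owner}, this determines $A$, and hence $R$.

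Conversely, assume that $x<y$ and that $A$ owns $t$. Lemma~\ref{lem:bgi}, applied in $W$, gives $q_A\leq\rho(x)$. The residue $R$ of the same type as $A$ containing $x|_{q_A}$ is an index, and $h_R(y)=h_R(x)+1$ by~\eqref{eq:commute}.
\end{proof}

We record three consequences. First,
\begin{equation}\label{eq:sum}
\sum_i|h_i(x)-h_i(y)|\leq d(x,y).
\end{equation}
If $x\leq y$, this is an equality, $h_i(x)\leq h_i(y)$ for all $i$, and $h_i(x)=h_i(y)$ implies $\phi_i(x)=\phi_i(y)$. Second, for a Euclidean index $R$,
\begin{equation}\label{eq:height}
h_R(y)-h_R(x)=d(\pi_Rx,\pi_Ry)+O(1)\quad\text{if }x\leq y.
\end{equation}
Indeed, both sides are bounded if $h_R(y)=0$, and otherwise~\eqref{eq:commute} applies. Third,
\begin{equation}\label{eq:parallel}
\sum_{i\neq R}d_i(z,z')=O(1)\quad\text{if $z,z'$ lie in a residue $R'$ parallel to $R$.}
\end{equation}
Indeed, a minimal gallery from $\pi_{R'}(o)$ to $z$ or $z'$ is increasing, and its image crosses only walls of $\rho(R)$. All but boundedly many of these are owned by $\rho(R)$, and the corresponding steps change only $\phi_R$.

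The following is the main finiteness statement.

\begin{pro}\label{pro:finite}
Let $K\subset[o,x]$ be convex, and let $m$ be a maximal element of $K$. There are boundedly many indices $i$ with $q_i\in K$ and $\phi_i(x)\neq\phi_i(m)$. Moreover, for the Euclidean ones, $\rho(R)$ belongs to a set of bounded cardinality which depends only on $\rho(m)$.
\end{pro}

\begin{proof}
Identify an apartment containing $o$ and $x$ with $W$.

The free indices in question correspond injectively to free walls $t$ with $x\in H_t$, $m\notin H_t$ and $g_t\in K$. Two such half-spaces cross or are nested. By (W4) and Dilworth's theorem, it suffices to bound the length of a chain $H_{t_1}\supsetneq\dots\supsetneq H_{t_n}$. As $d(g_{t_n},H_{t_n})$ is bounded, $g_{t_n}\in H_{t_j}$ for all but boundedly many $j$. For such $j$, apply Lemma~\ref{lem:trichotomy} to $m$ and $H_{t_j}$. In case (c), the neighbour $m'$ lies in $[m,x]$ and in $[m,g_{t_n}]\subset K$, which contradicts the maximality of $m$. Case (a) concerns boundedly many walls. So does case (b), since $m$ lies in boundedly many Euclidean residues, each cut by boundedly many free walls.

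Let now $R$ be a Euclidean index as in the statement, and let $A=\rho(R)$. Then $A$ owns a wall $t$ with $x\in H_t$ and $m\notin H_t$. We show that $m\in\hat A$ or that $d(m,H_t)$ is bounded. As a wall has at most one owner, this confines $A$ to a set of bounded cardinality depending only on $m$. Since $A$ and $x$ determine $R$, the proposition will follow.

Assume that $m\notin\hat A$. Let $m'$ be the first step of a minimal gallery from $m$ to $\pi_{\hat A}m$. The wall $u$ between $m$ and $m'$ separates $m$ from $\hat A$. As $m'\in[m,q_A]\subset K$, maximality gives $m'<m$. So $m$ and $x$ both lie in $H_u$, which is disjoint from $\hat A$. By Lemma~\ref{lem:projection}, $d(\pi_Am,\pi_Ax)\leq B$.

Since $\pi_Ax\in H_t$, we get $d(q_A,\pi_Am)>L-B>B$. So $\pi_Am\leq m\leq x$ by Lemma~\ref{lem:bgi}. A half-space which contains $H_t$ but not $m$ contains $x$ and $\pi_Ax$, and by convexity it does not contain $\pi_Am$. There are therefore at most $B$ such half-spaces. By (W3), applied with $m$ in place of $1$, the distance $d(m,H_t)$ is bounded.
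\end{proof}

\begin{cor}\label{cor:generic}
Let $m$ be maximal in $[o,x]\cap[o,y]$. For all but boundedly many $i$, the value $\phi_i(m)$ is equal to at least two of $\phi_i(o),\phi_i(x),\phi_i(y)$. For these $i$,
$$d_i(x,y)=|h_i(x)-h_i(y)|=h_i(x)+h_i(y)-2h_i(m).$$
\end{cor}

\begin{proof}
Apply Proposition~\ref{pro:finite} to $K=[o,x]\cap[o,y]$, once with $x$ and once with $y$, and let $i$ be any other index. If $\phi_i(x)\neq\phi_i(m)$, then $q_i\leq x$ and $q_i\notin K$. So $q_i\not\leq y$, and $\phi_i(y)=\phi_i(m)=\phi_i(o)$. The same holds with $x$ and $y$ exchanged. The formula is immediate in each case.
\end{proof}

In this situation, the intervals from $m$ to $o$, $x$ and $y$ meet pairwise only at $m$. Let $\ell_0$ bound the diameters of the finite parabolic subgroups $W_T$, $T\subset S$. Say that a Euclidean index $R$ is \emph{active} for $(m;o,x,y)$ if at least two of $\pi_Ro,\pi_Rx,\pi_Ry$ are at distance more than $B+\ell_0$ from $\pi_Rm$. This property depends only on the parallelism class of $R$.

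\begin{lem}\label{lem:active}
Each active index is parallel to a residue containing $m$. The types of distinct active indices are disjoint and commute.
\end{lem}

\begin{proof}
If $R$ is active, Lemma~\ref{lem:bgi} shows that $\pi_{\hat R}m$ lies in two of the three intervals. So it equals $m$.

Two distinct active indices therefore have distinct types $J_1$ and $J_2$. One of $o,x,y$ projects more than $B+\ell_0$ away from $m$ in both. Identify an apartment containing this chamber and $m$ with $W$, so that $m=1$, and call this chamber $w$. Let $u=\pi_{W_{J_2}}w$, so that $u\in[1,w]$ and $\ell(u)>\ell_0$.

The projection of $u$ onto $W_{J_1}$ lies in the finite group $W_{J_1\cap J_2}$, so it is more than $B$ away from that of $w$. By Lemma~\ref{lem:bgi}, the projection of $u$ onto $W_{\hat J_1}$ lies in $[u,w]$. It also lies in $[1,u]$, so it equals $u$. Thus $u\in W_{\hat J_1\cap J_2}$, and this group is infinite since $\ell(u)>\ell_0$. Hence $J_2\subset\hat J_1$. As $J_2$ is connected and is not contained in $J_1$, we get $J_2\subset J_1^\perp$.
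\end{proof}

So there are at most $|S|$ active indices, and their parallel copies through $m$ span a product residue $F$, which we call the \emph{core} of $(m;o,x,y)$. If there is no active index, $F=\{m\}$. For all chambers $z,z'$ we have $d(\pi_Fz,\pi_Fz')=\sum_{R\text{ active}}d(\pi_Rz,\pi_Rz')$.

Theorem~\ref{thm:formula} is the first part of the following statement.

\begin{thm}\label{thm:distance}
For all $x,y\in\Delta$, we have $d(x,y)=\sum_id_i(x,y)+O(1)$. If $m$ is maximal in $[o,x]\cap[o,y]$ and $F$ is the core of $(m;o,x,y)$, then
$$d(x,\pi_Fx)+d(\pi_Fx,y)=d(x,y)+O(1).$$
\end{thm}

\begin{proof}
Let $D=\sum_id_i$. For a finite set $\cE$ of Euclidean indices, consider the pseudo-metric
$$D_\cE(x,y)=\sum_{R\in\cE}d(\pi_Rx,\pi_Ry)+\sum_{i\notin\cE}|h_i(x)-h_i(y)|.$$
We prove by induction on $k=|\cE|$ that $D_\cE\leq d+C_k$, where $C_k$ depends only on $k$ and $(W,S)$. The case $k=0$ is~\eqref{eq:sum}. Let $R\in\cE$. If $d(\pi_Rx,\pi_Ry)\leq B$, then $D_\cE(x,y)\leq D_{\cE\setminus\{R\}}(x,y)+B$.

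Otherwise, by Lemma~\ref{lem:bgi}, some minimal gallery passes through $x,z,z',y$, where $z$ and $z'$ lie in a residue parallel to $R$, and $\pi_Rz=\pi_Rx$, $\pi_Rz'=\pi_Ry$. On the pairs $(x,z)$ and $(z',y)$, $D_\cE$ agrees with $D_{\cE\setminus\{R\}}$. By~\eqref{eq:parallel}, $D_\cE(z,z')\leq d(z,z')+O(k)$. The triangle inequality completes the induction.

Taking for $\cE$ the Euclidean indices which are exceptional in Corollary~\ref{cor:generic}, we obtain
\begin{equation}\label{eq:upper}
D(x,y)\leq d(x,y)+O(1).
\end{equation}

For the other inequality, set
\begin{align*}
\varepsilon_i&=h_i(x)+h_i(y)-2h_i(m)-d_i(x,y),\\
e_R&=d(\pi_Rm,\pi_Rx)+d(\pi_Rm,\pi_Ry)-d(\pi_Rx,\pi_Ry),\\
\Lambda&=d(x,\pi_Fx)+d(\pi_Fx,\pi_Fy)+d(\pi_Fy,y).
\end{align*}
By the equality case of~\eqref{eq:sum}, and since $m\in F$, we have
$$D(x,y)=d(m,x)+d(m,y)-\sum_i\varepsilon_i,\qquad \Lambda=d(m,x)+d(m,y)-\sum_{R\text{ active}}e_R.$$
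By Corollary~\ref{cor:generic}, boundedly many $\varepsilon_i$ are non-zero. For a free index, $\varepsilon_i$ is bounded. For a Euclidean index, $\varepsilon_R=e_R+O(1)$ by~\eqref{eq:height}, and $0\leq e_R\leq2(B+\ell_0)$ unless $R$ is active. Hence $\Lambda=D(x,y)+O(1)$. Since
$$d(x,y)\leq d(x,\pi_Fx)+d(\pi_Fx,y)\leq\Lambda,$$
both assertions follow from~\eqref{eq:upper}.
\end{proof}

\begin{cor}\label{cor:between}
If $d(x,p)+d(p,y)=d(x,y)+O(1)$, then $\phi_i(p)\in\{\phi_i(x),\phi_i(y)\}$ for all but boundedly many $i$.
\end{cor}

\begin{proof}
The non-negative integers $d_i(x,p)+d_i(p,y)-d_i(x,y)$ have a bounded sum. This settles the indices with $\phi_i(x)=\phi_i(y)$. If the values of $\phi_i$ at $x,p,y$ are pairwise distinct, then two of them differ from each other and from $\phi_i(o)$. By Corollary~\ref{cor:generic}, this happens for boundedly many $i$.
\end{proof}

\section{Existence of a cube complex}\label{sec:cube}

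In this section we assume that $\Delta$ has no higher rank factor, and we prove that (4) implies (2) in Theorem~\ref{thm:main}.

\begin{lem}\label{lem:residue}
Each Euclidean residue $R$ is quasi-isometric, with bounded constants, to a CAT(0) cube complex $Q_R$ of bounded dimension.
\end{lem}

\begin{proof}
By~\cite[Proposition~4.9.2]{KL}, after its affine Weyl group is reduced to a subgroup, $|R|$ splits as a product of one-dimensional buildings and of thick irreducible buildings. Each of the latter is either the Euclidean cone over a spherical building, or has a cocompact affine Weyl group. In the second case the Weyl group is discrete, being a subgroup of the original one, so the factor has dimension $1$ by assumption.

Thus $|R|$ is a product of boundedly many trees and cones over spherical buildings, whose types belong to a finite list. Trees are uniformly quasi-isometric to simplicial trees. The cone over a spherical building is uniformly biLipschitz to the complex obtained by replacing each sector by an orthant. This is a CAT(0) cube complex by Gromov's criterion, since buildings are flag complexes.
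\end{proof}

For a free index, let $Q_i$ be an edge and let $f_i=\phi_i$. For a Euclidean index $R$, choose a chamber in each block. Let $f_R(x)\in Q_R$ be the image of the chamber chosen in $\phi_R(x)$. We make one change: we attach a new edge to $Q_R$ at $f_R(o)$, and send the block $\phi_R(o)$, and only this block, to its free end.

Write $d'_i(x,y)=d_{Q_i}(f_ix,f_iy)$. For some bounded $C$, we have $d'_i\leq Cd_i$ and $d_i\leq Cd'_i+C$. If $\phi_i(o),\phi_i(x),\phi_i(y)$ are not pairwise distinct, then $d'_i(x,y)=0$ implies $d_i(x,y)=0$, and so $d_i(x,y)\leq2Cd'_i(x,y)$. By Corollary~\ref{cor:generic} and Theorem~\ref{thm:distance}, $\sum_id'_i$ is therefore quasi-isometric to $d$.

Pull back the hyperplanes of all the $Q_i$ by the maps $f_i$. The non-trivial partitions obtained make $\Delta$ a space with walls. Each of them separates two adjacent chambers, so it comes from boundedly many hyperplanes. If $M$ is the dual cube complex, the natural map $\Delta\to M$ is thus a quasi-isometric embedding. By Lemma~\ref{lem:dense}, the next two lemmas show that it is a quasi-isometry.

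\begin{lem}
The dimension of $M$ is bounded.
\end{lem}

\begin{proof}
Consider a finite family of pairwise crossing walls, each represented by its half-space not containing $o$. Boundedly many of them come from a given $Q_i$. So we may assume that they come from distinct indices, and that these are either all free or all Euclidean of the same type.

Let $(t,C)$ and $(t',C')$ be distinct free indices such that $C$ and $C'$ cross. Then $H_t$ meets $H_{t'}$. Neither contains the other, as otherwise $C$ and $C'$ would be nested. So $t$ and $t'$ cross, and (W4) applies.

Let $R\neq R'$ be Euclidean indices of the same type, with crossing half-spaces $h$ and $h'$. We claim that $q_R$ and $q_{R'}$ are comparable. Pick $x\in h\cap h'$. Then $h_R(x)>0$ and $h_{R'}(x)>0$, so $q_R,q_{R'}\leq x$. Identify an apartment containing $o$ and $x$ with $W$, and let $A=\rho(R)$ and $A'=\rho(R')$. The residues $\hat A$ and $\hat A'$ are distinct and have the same type, so they are disjoint, and some wall separates them. Say that $o$ is on the side of $\hat A$.

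Since $d(q_{A'},\pi_{A'}x)>L$, Lemma~\ref{lem:projection} shows that $x$ is on the side of $\hat A'$. By the same lemma, $d(\pi_Aq_{A'},\pi_Ax)\leq B$. So $d(q_A,\pi_Aq_{A'})>L-B>B$, and $q_R\leq q_{R'}$ by Lemma~\ref{lem:bgi}. This proves the claim.

Now let $R'$ be an index of the family for which $m=q_{R'}$ is largest, and let $R$ be another one. All chambers of $h'$ are above $m$, and $h'$ meets both $h$ and its complement. So there is $x\geq m$ with $\phi_R(x)\neq\phi_R(m)$. By Proposition~\ref{pro:finite} with $K=[o,m]$, there are boundedly many possibilities for $\rho(R)$. As $\rho(R)$ and $m$ determine $R$, the family has bounded cardinality.
\end{proof}

\begin{lem}
The median in $M$ of any three chambers $x,y,z$ is at bounded distance from a chamber.
\end{lem}

\begin{proof}
Let $\mu_i\in Q_i$ be the median of $f_ix,f_iy,f_iz$. It suffices to find a chamber $p$ such that $\sum_id_{Q_i}(f_ip,\mu_i)$ is bounded.

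Let $m$ be a chamber of $[x,y]\cap[x,z]$ farthest from $x$. Let $F$ be the core of $(m;x,y,z)$, and let $y'=\pi_Fy$. Theorem~\ref{thm:distance}, applied with base chamber $x$, gives $d(y,y')+d(y',z)=d(y,z)+O(1)$.

We return to the base chamber $o$. By Corollary~\ref{cor:between} and~\eqref{eq:parallel}, for all but boundedly many $i$ we have
$$\phi_i(m)\in\{\phi_i(x),\phi_i(y)\}\cap\{\phi_i(x),\phi_i(z)\},\qquad\phi_i(m)=\phi_i(y')\in\{\phi_i(y),\phi_i(z)\}.$$
For these $i$, the point $f_im$ equals two of $f_ix,f_iy,f_iz$, so $f_im=\mu_i$. For any index which is not active, $f_im$ is at bounded distance from two of these three points, and hence from $\mu_i$. So the sum of $d_{Q_i}(f_im,\mu_i)$ over the non-active indices is bounded.

Since $F$ is the product of parallel copies of the active indices, there is $p\in F$ such that $f_Rp$ is at bounded distance from $\mu_R$ for every active $R$. By~\eqref{eq:parallel}, replacing $m$ by $p$ changes the other coordinates by a bounded total amount.
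\end{proof}

\section{The obstruction}\label{sec:obstruction}

The dimension of a complete CAT(0) space will mean its geometric dimension. By~\cite[Theorem~A]{Kle}, it is the supremum of the topological dimensions of compact subsets. If it is equal to $k<\infty$, the space contains a biLipschitz copy of an open subset of $\R^k$. The dimension is subadditive for products, and it does not increase under ultralimits of rescalings~\cite[Theorem~1.3]{CL}.

\begin{defi}
A complete CAT(0) space $X$ of finite dimension $r$ is \emph{branched} if it contains an $r$-flat $F$ with three linear forms, pairwise non-proportional but linearly dependent, such that the following holds. For every level hyperplane $H$ of one of these forms, $F$ extends to an isometric copy of the product of $H$ with an infinite tripod, branching along $H$.
\end{defi}

\begin{pro}\label{pro:obstruction}
Let $X,Y,Z$ be complete CAT(0) spaces of finite dimension, with $X$ branched. Assume that $P=X\times Z$ is biLipschitz embedded in $Y$, and that the projection $P\to X$ extends to a Lipschitz map $\pi:Y\to X$ which is locally constant on $Y\setminus P$. Then $Y$ has no Lipschitz median.
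\end{pro}

\begin{proof}
Assume that $\mu$ is a Lipschitz median on $Y$. Intervals are retracts of $Y$, so the non-trivial ones contain arcs. If $c_1,\dots,c_N$ are independent at some point, the join of $N$ such arcs is a topological $N$-cube. So the rank of $\mu$ is at most $\dim Y$. By (M2), $\mu$ comes from a biLipschitz equivalent median metric $\sigma$. Let $r=\dim X\geq2$, $k=\dim Z$ and $n=r+k$.

\medskip

\emph{Step 1: blowing up.} Let $U\subset\R^k$ be an open set which embeds in $Z$ in a biLipschitz way. By Kirchheim's theorem~\cite{Kir}, at almost every $p\in F\times U$ there is a norm such that $\sigma(x,y)=\|x-y\|+o(|x-p|+|y-p|)$ for $x,y\in F\times U$. Replace all the data by their tangent cones at such a point. The hypotheses are preserved; for $\pi$, note that it is constant on each ball disjoint from $P$. The limit of $\sigma$ is a median metric, of finite rank by the argument above.

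We may thus assume that $P$ has dimension at most $n$, and contains a set $E=F\times\R^k$ on which $\sigma$ is given by a norm. The restriction of $\pi$ to $E$ is the linear projection onto $F$, which has rank $r\geq2$.

\medskip

\emph{Step 2: if $c_1,\dots,c_N$ are independent at $a$ and $N>n$, then $\pi$ takes the value $\pi(a)$ at each $c_j$ and at $\bigvee_jc_j$.} The join of $\sigma$-geodesics from $a$ to the $c_j$ is a biLipschitz embedding of a box of $\R^N$, whose image contains all these points. The preimage of $P$ is closed. It has measure zero: otherwise, blowing up at a density point would give a biLipschitz copy of $\R^N$ in an ultralimit of rescalings of $P$. So, on this box, $\pi$ is Lipschitz and is locally constant almost everywhere. Hence it is constant.

\medskip

\emph{Step 3: $E$ is a subalgebra, whose median is the standard one in some linear coordinates.} Affine segments of $E$ are $\sigma$-geodesics. So a wall of $Y$ which cuts $E$ divides it into two affinely convex sets, that is, along an affine hyperplane. Two walls whose hyperplanes are not parallel cross. By (M1), these hyperplanes have finitely many directions, which are the kernels of pairwise non-proportional linear forms $\ell_1,\dots,\ell_N$. By (M1) and local convexity, any two points of $Y$ lie in the interiors of the two sides of some wall. So the $\ell_j$ separate the points of $E$, and $N\geq n$.

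Choose $a,b\in E$ far apart on a generic line, so that $\pi(a)\neq\pi(b)$ and $\cW(a|b)$ contains walls of all $N$ directions. We may assume that $\ell_j(a)<\ell_j(b)$ for all $j$. For $j\neq l$, pick $p_{jl}\in E$ with $\ell_j(p_{jl})>\ell_j(b)$ and $\ell_l(p_{jl})<\ell_l(a)$. In the lattice $I(a,b)$, let
$$c_j=\bigwedge_{l\neq j}\mu(a,b,p_{jl}).$$
Then $\cW(a|c_j)$ consists exactly of the walls of $\cW(a|b)$ with direction $\ell_j$. So the $c_j$ are independent at $a$, and their join is $b$. By Step 2, $N=n$.

The $\ell_j$ are therefore linear coordinates on $E$. Let $m$ be the coordinatewise median of $x,y,z\in E$. If $m\neq\mu(x,y,z)$, some half-space contains $m$ in its interior and misses two of $x,y,z$. This is impossible, since it meets $E$ in a half-space bounded by a coordinate hyperplane.

\medskip

\emph{Step 4: $E$ is convex.} It suffices to show that $I(a,b)\subset E$ when $a,b\in E$ differ in every coordinate. Let $c_j\in E$ be obtained from $a$ by replacing its $j$-th coordinate by that of $b$. Then $I(a,b)$ is the join of the intervals $I(a,c_j)$, so it suffices to show that these lie in $E$.

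Assume for instance that $z\in I(a,c_1)\setminus E$. Let $z'$ be the point of the affine segment from $a$ to $c_1$ with $\sigma(a,z')=\sigma(a,z)$. Then $z$ and $z'$ are incomparable in $I(a,b)$. The $n+1$ points
$$z\wedge z',\quad z\vee z',\quad z'\vee c_2,\quad\dots,\quad z'\vee c_n$$
lie in $I(z',z\vee c_2\vee\dots\vee c_n)$, and they are independent at $z'$. Since $z'\vee c_j=z'+(c_j-a)$, Step 2 shows that the kernel of $\pi|_E$ contains $n-1$ independent vectors. This contradicts $r\geq2$.

\medskip

\emph{Step 5: the gate projection $g:Y\to E$ sends a neighbourhood of any point of $Y\setminus E$ into a coordinate hyperplane.} Let $V$ be a convex neighbourhood disjoint from $E$. Then $g(V)$ is convex in $E$, so it is a product of intervals. If none of them is a point, there are $a,b\in V$ such that $g(a)$ and $g(b)$ differ in every coordinate. Let $c_1,\dots,c_n$ be the corners adjacent to $g(a)$ of the box $I(g(a),g(b))$.

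The point $a'=\mu(a,b,g(a))$ lies in $V$, so it differs from $g(a)$. The walls separating it from $g(a)$ separate $a$ from $g(a)$, so they do not cut $E$. Hence the points $a',c_1,\dots,c_n$ of $I(g(a),b)$ are independent at $g(a)$. By Step 2, $\pi|_E$ is constant, which is false.

\medskip

\emph{Step 6: conclusion.} The three linear forms on $F$ define three linear forms on $E$. They cannot all be proportional to coordinates, as they are dependent and pairwise non-proportional. So there is a hyperplane $H\subset E$, not parallel to a coordinate hyperplane, along which $Y$ branches. More precisely, there is a biLipschitz map $\iota:H\times[0,1]\to Y$ with $\iota(x,0)=x$, whose image meets $E$ only in $H$.

Write $E=H\times\R$, and define $G:H\times(-\infty,1]\to E$ as the identity on $H\times(-\infty,0]$ and as $g\circ\iota$ on $H\times[0,1]$. This map is continuous and at finite distance from the identity, so it is proper. By Step 5, $G(H\times(0,1])$ lies in a countable union $\Theta$ of coordinate hyperplanes.

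Choose a point of $H\setminus\Theta$, and a ball around it which misses the closed set $G(H\times\{1\})$. The degree of $G$ is constant on this ball. But it equals $1$ at the points of $(H\times(-\infty,0))\setminus\Theta$, and $0$ at the points of $(H\times(0,+\infty))\setminus\Theta$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and of its consequences}\label{sec:consequences}

Recall that the Davis realization of a building is a complete CAT(0) space of finite dimension, quasi-isometric to its set of chambers~\cite{Dav}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:cube} shows that (4) implies (2), and (2) implies (1) by~\cite{Bow13}.

Assume that (4) fails, so that some $|R|$ has a thick irreducible affine factor $X_1$ of dimension at least $2$. Then $\hat R$ is quasi-isometric to $X_1\times Z_1$, where $Z_1$ is the product of the other factors of $|R|$ and of the Davis realization of $R^\perp$. Pass to asymptotic cones, with a fixed base point in $\hat R$. Let $X$, $Z$ and $Y$ be the cones of $X_1$, of $Z_1$ and of the Davis realization of $\Delta$.

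An apartment of $X_1$ branches along each of its walls. These form periodic families, and an irreducible root system of rank at least $2$ contains three pairwise non-proportional coplanar roots. So $X$ is branched. The map $\pi_R$, followed by the projection onto $X_1$, induces a Lipschitz map $\pi:Y\to X$ which extends the projection of $X\times Z$. By Lemma~\ref{lem:bgi}, $d(\pi_Rx,\pi_Ry)\leq B$ whenever $d(x,y)<d(x,\hat R)$. So $\pi$ is locally constant outside $X\times Z$. By Proposition~\ref{pro:obstruction} and (M2), $\Delta$ has no coarse median.

Thus (1), (2) and (4) are equivalent. Applying this to each Euclidean residue shows that (3) is equivalent to (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
If $S$ has no Euclidean subset, all indices are free. By Lemma~\ref{lem:edges}, distinct indices define distinct walls of $\Delta$, so the distance induced by $M$ is $\sum_id_i$. By Theorem~\ref{thm:distance} and Section~\ref{sec:cube}, the map $\Delta\to M$ is a rough isometry.

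Call $p$ a \emph{$C$-centre} of three points if $d(x,p)+d(p,y)\leq d(x,y)+C$ for any two $x,y$ of them. In a CAT(0) cube complex, the median is a $0$-centre, and every $C$-centre is within distance $3C/2$ of it. So the coarse median of $\Delta$ is characterized by $d$ up to a uniform error, and it is coarsely equivariant under isometries.

Conversely, assume that $\Delta$ is roughly isometric to a CAT(0) cube complex. Then, for some $C$, every triple has a $C$-centre. If $J$ is Euclidean, the same holds in $W_J$, which is a $1$-Lipschitz retract of $\Delta$. Choose three half-spaces of $W_J$ of the form $\{\alpha\leq0\}$, $\{\beta\leq0\}$ and $\{\alpha+\beta\geq\lambda\}$, where $\alpha,\beta,\alpha+\beta$ are linear forms defining three directions of walls and $\lambda$ is large. Choose a chamber in each pairwise intersection. Any chamber $p$ is far from one of the three half-spaces. For $\lambda$ large enough, more than $C$ walls separate $p$ from two of the chosen chambers, so $p$ is not a $C$-centre. This is a contradiction.
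\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
A rank one symmetric space is quasi-isometric to a hyperbolic group, and hence to a finite-dimensional CAT(0) cube complex~\cite[Theorem~1.8]{HW}. Together with Theorem~\ref{thm:main}, this shows that the conditions are sufficient.

Let $N_\infty$ be an asymptotic cone of $N$. If $\Delta$ has a higher rank factor, repeat the proof of Theorem~\ref{thm:main} after multiplying $Y$ and $Z$ by $N_\infty$. If $N$ is not a product of rank one spaces, then $N_\infty$ is a thick Euclidean building, not of type $A_1^r$, whose affine Weyl group is transitive on an apartment~\cite{KL}. So it is branched, and Proposition~\ref{pro:obstruction} applies to the cone $Y=P$ of $N\times\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
A uniform lattice is quasi-isometric to $\Delta$. By Theorem~\ref{thm:main}, it remains to show that a coarse median lattice $\Gamma$ is uniform.

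Each asymptotic cone $Y$ of $\Gamma$ has a continuous median. For $k\geq1$, it induces a homomorphism $\pi_k(Y)^3\to\pi_k(Y)$ which is trivial on each factor and is the identity on the diagonal. So $\pi_k(Y)$ is trivial. By Riley's theorem~\cite{Ril}, a group whose asymptotic cones all have trivial homotopy groups is of type $F_\infty$.

Moreover $\Gamma$ acts with finite stabilizers on the Davis realization, so its rational cohomological dimension is finite. By Kropholler's theorem~\cite{Kro}, these two properties imply that the finite subgroups of $\Gamma$ have bounded order. Since $\Gamma$ has finite covolume, the sum of $1/|\Gamma_x|$ over the $\Gamma$-orbits of chambers is finite. So there are finitely many orbits, and $\Gamma$ is uniform.
\end{proof}

\end{document}
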